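# A Short VC-Dimension Analysis of Clustering Coresets

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cohen-Addad, Draganov, Russo, Saulpic and Schwiegelshohn [SODA'25] proved that a metric whose balls have VC dimension $d_{\mathrm{VC}}$ admits $k$-median coresets of size $\tilde O(k d_{\mathrm{VC}}\varepsilon^{-2})$, and $(k,z)$-clustering coresets that are larger by a factor $\min(\varepsilon^{-z+1},k)$. We give a short proof of both bounds. It uses no rings, groups, layers or chaining, and the only outside result it needs is the Sauer–Shelah lemma. The main observation is that every cost vector is, up to a negligible error, an *average* of very coarsely rounded cost vectors, and that these are few enough for a single union bound. In addition:

- The polylogarithmic overhead drops to $\log^2(kd_{\mathrm{VC}}/\varepsilon)$, and the $k$ in the minimum drops to $k^{1-1/z}$.
- A simple instance shows that the bound is optimal up to this overhead when $k\ge\varepsilon^{-z-1}$, as those authors conjectured for large $k$.

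## 1 Introduction

Let $P$ be a finite set of points with positive weights $w_p$ in a metric space $(X,\mathrm{dist})$. In $(k,z)$-clustering, a solution $\mathcal S$ is a nonempty set of at most $k$ centers, and its cost is

$$\mathrm{cost}(P,\mathcal S):=\sum_{p\in P}w_p\cdot\mathrm{cost}(p,\mathcal S),\qquad \mathrm{cost}(p,\mathcal S):=\min_{c\in\mathcal S}\mathrm{dist}^z(p,c).$$

The case $z=1$ is $k$-median. An $\varepsilon$-coreset is a reweighted subset $\Omega\subseteq P$ with $|\mathrm{cost}(\Omega,\mathcal S)-\mathrm{cost}(P,\mathcal S)|\le\varepsilon\cdot\mathrm{cost}(P,\mathcal S)$ for every solution $\mathcal S$.

How small a coreset can be depends on the metric. One measure of its complexity, which is bounded for minor-free graphs and for Fréchet distances, is the VC dimension $d_{\mathrm{VC}}$ of metric balls. This is the VC dimension of the ranges

$$R(c,r):=\{p\in P\mid \mathrm{dist}(p,c)\ge r\}.$$

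It is awkward to use, because a range compares all points with one radius, while the input may have clusters at many different scales. The first bound in terms of $d_{\mathrm{VC}}$ that is nearly linear in $k$ is due to Cohen-Addad, Draganov, Russo, Saulpic and Schwiegelshohn [7]. This paper gives an elementary proof of their theorem.

### 1.1 Our Results

Throughout, $z\ge1$ is a constant and $0<\varepsilon\le1/2$.

**Theorem 1.1.** *Every weighted point set whose ranges have VC dimension $d_{\mathrm{VC}}$ has an $\varepsilon$-coreset for $k$-median of size*

$$O\left(k\cdot d_{\mathrm{VC}}\cdot\varepsilon^{-2}\cdot\log^2(kd_{\mathrm{VC}}/\varepsilon)\right).$$

This is the case $z=1$ of the next statement, which we prove for all $z$ at once.

**Theorem 1.2.** *Every weighted point set whose ranges have VC dimension $d_{\mathrm{VC}}$ has an $\varepsilon$-coreset for $(k,z)$-clustering of size*

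$$O\left(k\cdot d_{\mathrm{VC}}\cdot\varepsilon^{-2}\cdot\min(\varepsilon^{-z+1},k^{1-1/z})\cdot\log^2(kd_{\mathrm{VC}}/\varepsilon)\right).$$

These imply Theorems 1.1 and 1.2 of [7]. The term $k^{1-1/z}$ is not stated there, although it appears to be within reach of the variance calculation in that paper.

The authors of [7] conjectured that their bound is optimal in the worst case for $\varepsilon^{-1}\ll k$. An example, independent of the rest of the paper, confirms this for $k\ge\varepsilon^{-z-1}$.

**Proposition 1.3.** *Let $d\ge1$ be an integer, $\varepsilon\le2^{-z-4}$ and $k\ge\varepsilon^{-z-1}$. There is an instance $P$ with $d_{\mathrm{VC}}\le d+2$ for which every $\varepsilon$-coreset has size at least $\gamma_z\cdot kd\varepsilon^{-z-1}$, where $\gamma_z>0$ depends only on $z$.*

### 1.2 Our Techniques and Related Work

| Reference | Size (Number of Points) |
|---:|:---:|
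| Chen [4]; Munteanu, Schwiegelshohn, Sohler, Woodruff [20] | $\tilde O(k^2 d_{\mathrm{VC}}\varepsilon^{-2}\log \lvert P\rvert)$ |
| Braverman et al. (FOCS'22) [1] | $\tilde O(k^3 d_{\mathrm{VC}}\varepsilon^{-3})$ |
| Cohen-Addad, Saulpic, Schwiegelshohn (FOCS'23) [9] | $\tilde O(k^2 d_{\mathrm{VC}}\varepsilon^{-3})$ |
| Cohen-Addad et al. (SODA'25) [7] | $\tilde O(k d_{\mathrm{VC}}\varepsilon^{-2})$ |
| **This paper** | $O(k d_{\mathrm{VC}}\varepsilon^{-2}\log^2(kd_{\mathrm{VC}}/\varepsilon))$ |

Table 1: Coreset sizes for $k$-median. The earlier bounds are quoted as in [7].

**Layered Group Sampling.** The proof in [7] refines the framework of [8]. It cuts the clusters of an approximate solution into rings, sorts the rings into layers and groups, and samples from each group. Clusters are then classified by their cost in the candidate solution, which leads to five separate error estimates. Three of these use Gaussian chaining, with nets at every precision that are assembled layer by layer. We replace this machinery by two steps.

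**Coresets via Pairing.** We match a constant fraction of the points into nearby pairs and move weight within each pair, in a random direction. This deletes a constant fraction of the points, and we repeat. The error of one round is a randomly signed sum of cost *differences* within the pairs.

Halving along a randomly signed matching is a classical discrepancy technique of Matoušek, Welzl and Wernisch [18]. Repeated size reduction for clustering was used by Braverman, Jiang, Krauthgamer and Wu [2]. Reducing the variance by taking differences goes back to [8], and our rule for selecting the points to be paired comes from the usual sensitivity bound [16, 11].

**Averaging Instead of Chaining.** Let $\varphi(y)$ be the sum of all powers $2^j\le y$, $j\in\mathbb Z$. This rounds $y$ only to within a factor of two. Yet for $t$ uniform in $[1,2]$ we have exactly

$$\mathbb E_t\,\varphi(y/t)=y .$$

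The error of a round is linear in the cost vector, so it is enough to control the rounded vectors and then average over $t$. No finer precision is ever needed. Moreover, $\varphi$ is monotone and so commutes with the minimum over the centers. We therefore only have to count rounded vectors for a *single* center, and $O(\log n)$ ranges essentially determine such a vector on $n$ points.

Randomly shifted geometric rounding is folklore. The identity above regroups the familiar expression of a cost as an integral over ranges (see [7, Section 1.2]), and passing to convex hulls is standard for empirical processes [10]. In the count, we replace a center by a nearby input point when it is seen from far away. That idea is taken from Claims 3.8 and 3.10 of [7]. What is new here is that one unbiased coarse rounding, applied to pairs, makes the decomposition and the chaining unnecessary.

### 1.3 Further Related Work

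Huang, Jiang, Li and Wu [13] treat $k$-median with outliers under bounded VC dimension, also by chaining. Hu, Huang, Li and Xu [12] and Prabhu, Schwiegelshohn and Shyam [21] recently avoided ring decompositions by sampling two-point summaries that preserve the mass and the cost of a cluster. Our pairs preserve mass for the same reason. Their upper bounds concern doubling metrics, Euclidean spaces and distance functions of bounded pseudo-dimension. The pseudo-dimension gives every point its own radius and can be arbitrarily larger than $d_{\mathrm{VC}}$, as it is in Section 6, so those bounds do not imply Theorem 1.1. For discrepancy-based coresets for other loss functions, see [15].

## 2 Framework

### 2.1 Preliminaries

We write $a\lesssim b$ if $a\le\gamma b$ for a constant $\gamma$ that depends only on $z$. Centers may be restricted to a prescribed subset of $X$. In that case, only ranges around permitted centers count towards $d_{\mathrm{VC}}$.

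The VC dimension is the largest size of a set $Q\subseteq P$ such that every subset of $Q$ has the form $Q\cap R(c,r)$. It is at least $1$, as $\emptyset$ and $P$ are ranges. It does not depend on the weights and does not grow when points are deleted.

**Lemma 2.1** (Sauer–Shelah [22])**.** *A set system of VC dimension at most $d$ on $n$ points has at most $(n+1)^d$ sets.*

We also use, for $a,b\ge0$, the elementary inequalities

$$(a+b)^z\lesssim a^z+b^z,\qquad |a^z-b^z|\le z\,|a-b|\max(a,b)^{z-1}. \tag{1}$$

### 2.2 Partitioning an Instance into Pairs

Suppose that $P$ has $n\ge4k$ points. In every solution two points share a nearest center, so the infimum of the costs is positive. Fix a solution $\mathcal A$ whose cost is at most twice this infimum. Denote its centers by $a_i$, its clusters by $C_i$, and the total weight of $C_i$ by $W_i$.

**Pairs.** A point $p\in C_i$ is *light* if

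$$w_p\cdot\mathrm{cost}(p,\mathcal A)\le\frac4n\cdot\mathrm{cost}(P,\mathcal A)\qquad\text{and}\qquad w_p\le\frac{4k}{n}\cdot W_i .$$

Within each cluster, split the light points arbitrarily into disjoint pairs, leaving at most one over. Let $M$ be the set of all pairs. We write each pair as $e=(p,q)$ with $w_p\le w_q$.

**Cost vectors.** The normalized cost vector $f=f^{\mathcal S}$ of a solution has entries $f_p:=\mathrm{cost}(p,\mathcal S)/\mathrm{cost}(P,\mathcal S)$, so that $\sum_p w_pf_p=1$. For $e=(p,q)\in M$ and any $v\in\mathbb R^P$, define

$$\Delta_e(v):=w_p\,(v_p-v_q),\qquad \mu_e:=w_p\max(f_p,f_q).$$

**Lemma 2.2.** *We have $|M|\ge n/8$. For every solution, $\sum_{e\in M}\mu_e\le1$, and every $e\in M$ satisfies*

$$\mu_e\lesssim k/n\qquad\text{and}\qquad|\Delta_e(f)|\lesssim n^{-1/z}\mu_e^{1-1/z}.$$

*Proof.* At most $n/4$ points violate the first condition for being light, and at most $n/(4k)$ points per cluster violate the second. Hence $|M|\ge(n/2-k)/2\ge n/8$. The pairs are disjoint and $\mu_e\le\max(w_pf_p,w_qf_q)$, so $\sum_e\mu_e\le1$.

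Let $Z:=\mathrm{cost}(P,\mathcal S)$, and recall that $\mathrm{cost}(P,\mathcal A)\le2Z$. By the triangle inequality and (1),

$$W_i\cdot\mathrm{cost}(a_i,\mathcal S)\lesssim\sum_{x\in C_i}w_x\big(\mathrm{cost}(x,\mathcal A)+\mathrm{cost}(x,\mathcal S)\big)\lesssim Z.$$

So a light point $x\in C_i$ has $w_x\mathrm{cost}(x,\mathcal S)\lesssim w_x\mathrm{cost}(x,\mathcal A)+w_x\mathrm{cost}(a_i,\mathcal S)\lesssim kZ/n$. This gives $\mu_e\lesssim k/n$.

Finally, $p$ and $q$ are light and lie in the same cluster, so $w_p\mathrm{dist}^z(p,q)\lesssim w_p\mathrm{cost}(p,\mathcal A)+w_q\mathrm{cost}(q,\mathcal A)\lesssim Z/n$. Their distances to $\mathcal S$ differ by at most $\mathrm{dist}(p,q)$, and (1) yields

$$|\Delta_e(f)|\le z\left(\frac{w_p\mathrm{dist}^z(p,q)}{Z}\right)^{1/z}\mu_e^{1-1/z}\lesssim n^{-1/z}\mu_e^{1-1/z}.\qquad\square$$

### 2.3 The Pairing Algorithm

> **Algorithm 1** Pairing, with target size $n_0\ge4k$
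>
> While $|P|>n_0$, perform the following round:
>
> 1. Form the pairs $M$ for the current weighted set $P$.
> 2. Draw independent uniform signs $\sigma_e\in\{-1,1\}$ for $e\in M$. If fewer than half of them are $-1$, negate them all.
> 3. For each $e=(p,q)\in M$, replace $(w_p,w_q)$ by $(w_p+\sigma_ew_p,\ w_q-\sigma_ew_p)$.
> 4. Delete the points of weight zero.
>
> Return the remaining weighted set as $\Omega$.

The weights stay nonnegative because $w_p\le w_q$. Each pair with $\sigma_e=-1$ loses a point, so a round that starts with $n$ points ends with at most $15n/16$. The round multiplies the cost of a solution $\mathcal S$ by exactly

$$1+\sum_{e\in M}\sigma_e\Delta_e(f^{\mathcal S}). \tag{2}$$

### 2.4 Outline of the Analysis

It remains to bound the sum in (2). Section 3 constructs one net, and Section 4 takes a union bound over it to prove the following.

**Lemma 2.3.** *Let $H(n):=\gamma\cdot kd_{\mathrm{VC}}\ln^2n$, where $\gamma$ is sufficiently large in terms of $z$, and let*

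$$\delta(n):=\min\left\{\left(\frac{H(n)}{n}\right)^{1/(z+1)},\ \left(\frac{k^{1-1/z}H(n)}{n}\right)^{1/2}\right\}.$$

*In a round that starts with $n\ge4k$ points, with probability at least $1-1/n$,*

$$\sup_{\mathcal S}\Big|\sum_{e\in M}\sigma_e\Delta_e(f^{\mathcal S})\Big|\lesssim\delta(n).$$

The theorem follows by summing a geometric series.

*Proof of Theorem 1.2.* Let $\kappa:=\min(\varepsilon^{-z+1},k^{1-1/z})$. Run Algorithm 1 with

$$n_0:=\Gamma\cdot kd_{\mathrm{VC}}\,\varepsilon^{-2}\kappa\ln^2(kd_{\mathrm{VC}}/\varepsilon),$$

where the constant $\Gamma$ is large enough that $n_0\ge\max(4k,55)$. We have $H(n_0)/n_0\lesssim(\ln^2\Gamma/\Gamma)\cdot\varepsilon^2/\kappa$. Using the first term of $\delta$ if $\kappa=\varepsilon^{-z+1}$ and the second otherwise, we get

$$\delta(n_0)\lesssim(\ln^2\Gamma/\Gamma)^{1/(z+1)}\cdot\varepsilon.$$

As $\ln^2n/\sqrt n$ decreases for $n\ge55$, we also have $\delta(n)\le(n_0/n)^{1/(2z+2)}\,\delta(n_0)$ for all $n\ge n_0$.

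For each integer $j\ge0$, at most one round starts with $(16/15)^j<n/n_0\le(16/15)^{j+1}$. Hence all rounds satisfy the bound of Lemma 2.3 with probability at least $1-16/n_0>0$. In that case their relative errors add up to

$$\lesssim\sum_{j\ge0}(15/16)^{j/(2z+2)}\,\delta(n_0)\lesssim\delta(n_0).$$

For $\Gamma$ large enough in terms of $z$, the total is at most $\varepsilon/2$. For every solution, the product of the factors (2) then lies between $1-\varepsilon/2$ and $\exp(\varepsilon/2)\le1+\varepsilon$. $\square$

## 3 Clustering Nets

A clustering net is usually required to contain a vector close to each cost vector. We only require a distribution on the net whose *mean* is close to it.

**Lemma 3.1.** *Let $P$ have $n\ge4k$ points. There is a set $\mathcal N\subseteq\mathbb R_{\ge0}^P$ with $\ln|\mathcal N|\lesssim kd_{\mathrm{VC}}\ln^2n$ such that, for every normalized cost vector $f$, some random vector $v\in\mathcal N$ has the following properties.*

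1. *We always have $v_p\lesssim f_p$ for all $p\in P$.*
2. *For any $p,q\in P$, either always $v_p\ge v_q$ or always $v_p\le v_q$.*
3. *$\sum_{p\in P}w_p\,|\mathbb E v_p-f_p|\lesssim1/n$.*

The construction has two ingredients.

**Snapping.** For a center $c$, let $\pi_c$ be a nearest point of $P$ and let $\rho_c:=\mathrm{dist}(\pi_c,c)$. Define

$$D(p,c):=\begin{cases}\mathrm{dist}(p,\pi_c)&\text{if }p\in R(c,n\rho_c),\\ \mathrm{dist}(p,c)&\text{otherwise.}\end{cases}$$

In the first case the distance changes by at most $\rho_c\le\mathrm{dist}(p,c)/n$. So in both cases

$$|D(p,c)-\mathrm{dist}(p,c)|\le\mathrm{dist}(p,c)/n. \tag{3}$$

**Rounding.** Let $T$ be the set of powers $\tau=2^j$, $j\in\mathbb Z$, that satisfy $n^{-2}\le w_p\tau\le2^z$ for at least one $p\in P$. Whatever the weights are, $|T|\lesssim n\ln n$. Define

$$\varphi(y):=\sum_{\tau\in T,\ \tau\le y}\tau .$$

This function is nondecreasing, and $0\le\varphi(y)\le2y$ for $y\ge0$.

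We first count the rounded vectors of a single center. This is the only place where the VC dimension is used.

**Claim 3.2.** *Let $\mathcal N_1$ be the set of vectors $\big(\varphi(\lambda D^z(p,c))\big)_{p\in P}$, taken over all centers $c$ and all $\lambda>0$. Then $\ln|\mathcal N_1|\lesssim d_{\mathrm{VC}}\ln^2n$.*

*Proof.* By Lemma 2.1, there are at most $(n+1)^{d_{\mathrm{VC}}}$ choices for the range $F:=R(c,n\rho_c)$.

The entries in $F$ are $\varphi(\lambda\,\mathrm{dist}^z(p,\pi_c))$. There are $n$ choices for $\pi_c$. Once it is fixed, each of the $n|T|$ comparisons $\tau\le\lambda\,\mathrm{dist}^z(p,\pi_c)$ changes its outcome at most once as $\lambda$ grows. This leaves at most $n(n|T|+1)$ possibilities for these entries.

For $p\notin F$, the argument of $\varphi$ is $\lambda\,\mathrm{dist}^z(p,c)$, which lies in $[y,n^zy)$ for $y:=\lambda\rho_c^z$. A threshold $\tau\le y$ contributes to all of these entries, and a threshold $\tau\ge n^zy$ contributes to none. At most $\lceil z\log_2n\rceil$ thresholds lie in between, and such a $\tau$ contributes to the entry of $p$ exactly when $p\in R(c,(\tau/\lambda)^{1/z})$. The entries outside $F$ are thus determined by a split of $T$ into three intervals and by at most $\lceil z\log_2n\rceil$ ranges. Altogether,

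$$|\mathcal N_1|\le(n+1)^{d_{\mathrm{VC}}}\cdot n(n|T|+1)\cdot(|T|+1)^2\cdot(n+1)^{d_{\mathrm{VC}}\lceil z\log_2n\rceil}.\qquad\square$$

*Proof of Lemma 3.1.* Let $\mathcal N$ consist of the coordinatewise minima of $k$ vectors from $\mathcal N_1$, with repetitions allowed. Then $|\mathcal N|\le|\mathcal N_1|^k$.

Fix a solution $\mathcal S$ of cost $Z$ and let $g_p:=\min_{c\in\mathcal S}D^z(p,c)/Z$. By (3),

$$g_p\le2^zf_p\le2^z/w_p\qquad\text{and}\qquad|g_p-f_p|\lesssim f_p/n. \tag{4}$$

Draw one number $t$ uniformly from $[1,2]$ and set, for all $p\in P$,

$$v_p:=\varphi(g_p/t)=\min_{c\in\mathcal S}\varphi\left(\frac{D^z(p,c)}{tZ}\right).$$

The equality holds because $\varphi$ is nondecreasing, and it shows that $v\in\mathcal N$. Property 1 follows from $v_p\le2g_p$. Property 2 holds because $g_p\ge g_q$ implies $v_p\ge v_q$ for every $t$.

For Property 3, note that $t\tau$ is uniform in $[\tau,2\tau]$. Therefore

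$$\mathbb Ev_p=\sum_{\tau\in T}\tau\cdot\mathbb P[t\tau\le g_p]=\sum_{\tau\in T}\mathrm{length}\big([\tau,2\tau)\cap[0,g_p]\big).$$

The intervals $[\tau,2\tau)$ are disjoint, and by the choice of $T$ they cover $[2/(n^2w_p),\,2^z/w_p]$. Since $g_p\le2^z/w_p$, it follows that $w_p|\mathbb Ev_p-g_p|\le2/n^2$. Summing over $p$, and using (4) and $\sum_pw_pf_p=1$, gives Property 3. $\square$

## 4 Concentration Bounds

We use a Chernoff bound that charges each term either linearly or quadratically, whichever is cheaper (compare [19]). This takes the place of a classification of the clusters by their cost.

*Proof of Lemma 2.3.* Write $H=H(n)$ and $\delta=\delta(n)$, and set $\eta:=H/\delta$. Take $\mathcal N$ from Lemma 3.1. For $\gamma$ large enough, $H\ge\ln(2n|\mathcal N|)\geq 1$. Negating all signs does not affect the claim, so we treat them as independent and uniform.

**The union bound.** For $v\in\mathcal N$, let

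$$B(v):=\sum_{e\in M}|\Delta_e(v)|\cdot\min\big(1,\eta|\Delta_e(v)|\big).$$

Since $\cosh y\le\exp(\min(|y|,y^2))$, we have

$$\mathbb E_\sigma\exp\Big(\pm\eta\sum_e\sigma_e\Delta_e(v)\Big)=\prod_e\cosh\big(\eta\Delta_e(v)\big)\le\exp\big(\eta B(v)\big).$$

By Markov's inequality, with probability at least $1-2|\mathcal N|\exp(-H)\ge1-1/n$,

$$\Big|\sum_e\sigma_e\Delta_e(v)\Big|\le\frac H\eta+B(v)=\delta+B(v)\qquad\text{for all }v\in\mathcal N. \tag{5}$$

Fix signs for which (5) holds.

**Averaging.** Let $f$ be any normalized cost vector. Let $v$ be its random vector from Lemma 3.1, and let $\bar v:=\mathbb Ev$. Property 1 gives $|\Delta_e(v)|\lesssim\mu_e$, and Property 2 gives $\mathbb E|\Delta_e(v)|=|\Delta_e(\bar v)|$. Taking the expectation of (5) over $v$ therefore yields

$$\Big|\sum_e\sigma_e\Delta_e(\bar v)\Big|\lesssim\delta+\sum_e|\Delta_e(\bar v)|\cdot\min(1,\eta\mu_e).$$

The pairs are disjoint and $\Delta_e$ uses the smaller of the two weights, so Property 3 gives $\sum_e|\Delta_e(\bar v)-\Delta_e(f)|\lesssim1/n\le\delta$. We may thus replace $\bar v$ by $f$ on both sides. With Lemma 2.2, we obtain

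$$\Big|\sum_e\sigma_e\Delta_e(f)\Big|\lesssim\delta+E,\qquad E:=n^{-1/z}\sum_e\mu_e^{1-1/z}\min(1,\eta\mu_e).$$

**The two bounds.** Recall that $\sum_e\mu_e\le1$. From $\min(1,y)\le y^{1/z}$ we get

$$E\le\left(\frac\eta n\right)^{1/z}=\left(\frac{H}{n\delta}\right)^{1/z},$$

which equals $\delta$ if $\delta=(H/n)^{1/(z+1)}$. From $\min(1,y)\le y$ and $\mu_e\lesssim k/n$ we get

$$E\lesssim\eta\, n^{-1/z}\left(\frac kn\right)^{1-1/z}=\frac{k^{1-1/z}H}{n\delta},$$

which equals $\delta$ if $\delta=(k^{1-1/z}H/n)^{1/2}$. In either case $E\lesssim\delta$. $\square$

This completes the proof of Theorems 1.1 and 1.2.

## 5 Applications

Theorem 1.1 recovers the applications found in [7, Section 5], now with explicit logarithmic factors.

**Minor-Free Graphs.** Shortest-path balls in a $K_h$-minor-free graph have VC dimension at most $h-1$ [6, 17].

**Corollary 5.1.** *In $K_h$-minor-free graphs, $k$-median has $\varepsilon$-coresets of size $O(kh\varepsilon^{-2}\log^2(kh/\varepsilon))$.*

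**Polygonal Curves and Regions.** Consider input curves in $\mathbb R^d$ with at most $m$ vertices and center curves with at most $\ell$ vertices, and identify curves at distance zero. Balls of the discrete or continuous Fréchet distance have VC dimension $O(d\ell\log(\ell m))$ [3, 5]. The same bound holds for the Hausdorff distance between polygonal regions [3].

**Corollary 5.2.** *For these distances, $k$-median has $\varepsilon$-coresets of size $O(kV\varepsilon^{-2}\log^2(kV/\varepsilon))$, where $V=d\ell\log(2\ell m)$.*

## 6 A Brief Remark on Optimality

As in the lower bound of Huang, Li and Wu [14], we serve a few clusters from far away and use the spare centers to favor the points that the coreset omits. To keep the VC dimension small, we place the clusters at staggered distances from these centers. A similar staggering appears in the counterexample of [7, Section 6].

*Proof of Proposition 1.3.* Let $L:=\lfloor2^{-z-4}/\varepsilon\rfloor$, $K:=\lfloor L^z\rfloor$ and $s:=d\lfloor k/2\rfloor$. The set $P$ has levels $1,\dots,L$. Each level has $K$ clusters, and each cluster has $s$ points of weight one. There are $LK\le k/2$ clusters, and $|P|\gtrsim kd\varepsilon^{-z-1}$.

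**The metric.** For every $Y\subseteq P$ with at most $d$ points per level, add a point $c_Y$ to the space. Its distance to a point $p$ of level $j$ is $L+j-1$ if $p\in Y$, and $L+j$ otherwise. Distinct points of one cluster are at distance $1$, and all remaining distances are $2L$. This is a metric. A triangle with no two vertices in one cluster has all its sides in $[L,2L]$. In any other triangle, one side is $1$ and the other two are at least $1$ and differ by at most $1$.

**The VC dimension.** Suppose that the ranges, and hence the open balls, shatter a set $Q\subseteq P$ of size $d+3$. Let $x$ be a point of lowest level in $Q$, and let $x'$ be another point of $Q$. If a ball around $c_Y$ misses $x$, then every point of $Q$ inside it lies in $Y$ and on the level of $x$. There are at most $d$ such points. So $Q\setminus\{x\}$ and $Q\setminus\{x,x'\}$ must be cut out by balls around points of $P$. Such a ball meets $P$ in at most one point, in a cluster, or in all of $P$. Both sets are therefore intersections of $Q$ with a cluster. This is impossible, since they are distinct and overlap.

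**The coreset size.** Suppose that $\Omega$ is an $\varepsilon$-coreset with $|\Omega|\le|P|/2$. On each level, select a cluster with the fewest points of $\Omega$. Let $U$ be the set of points of the selected clusters that are not in $\Omega$. Then $|U|\ge Ls/2$, and $U$ is a union of $\lfloor k/2\rfloor$ sets $Y_i$ with at most $d$ points per level.

Let $\mathcal S$ and $\mathcal S'$ share one center in each unselected cluster. Add $c_\emptyset$ to $\mathcal S$, and add all the $c_{Y_i}$ to $\mathcal S'$. Passing from $\mathcal S$ to $\mathcal S'$ lowers the distance of every point of $U$ by $1$ and changes no other distance. So $\Omega$ has the same cost in both solutions, and the coreset guarantee gives

$$\frac{sL^z}{2}\le\mathrm{cost}(P,\mathcal S)-\mathrm{cost}(P,\mathcal S')\le2\varepsilon\cdot\mathrm{cost}(P,\mathcal S)\le2\varepsilon\big(LKs+Ls(2L)^z\big)\le\frac{sL^z}{4},$$

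a contradiction. $\square$
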